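\documentclass[a4paper,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\labelitemi}{$\triangleright$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf Elementary proofs of sharp growth estimates\\[2mm] for canonical systems}
\\[6mm]
{\small\textbf{Abstract:}
Pruckner and Woracek proved a general upper estimate for the monodromy matrix of a canonical system, derived a bound for continuous rotation angles, and showed that this bound is sharp up to a logarithmic factor. We give short, self-contained proofs of all three theorems, each in a stronger form. The main tool is a pair of scalar differential identities with nonnegative right-hand sides. It replaces the operator theory, the theory of entire functions, and the Weyl coefficient estimates used in earlier sharpness proofs. The same identities show that the general estimate, with suitable parameters, is always correct up to a factor $8$.}
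\end{flushleft}

\section{Introduction}

Our subject is the \emph{canonical system}
\begin{equation}\label{sys}
	y'(t)=zJH(t)y(t),\quad t\in[\alpha,\beta],
\end{equation}
under the following standing assumptions:
\begin{itemize}
\item $-\infty<\alpha<\beta<\infty$, $z\in\C$, and $J:=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$;
\item the \emph{Hamiltonian} $H\colon[\alpha,\beta]\to\R^{2\times2}$ is integrable;
\item $H(t)$ is positive semidefinite and has rank one for almost every $t$.
\end{itemize}
With $\xi_\theta:=(\cos\theta,\sin\theta)^T$ and $h:=\tr H$ we can therefore write
\[
	H(t)=h(t)\,\xi_{\phi(t)}\xi_{\phi(t)}^T,
\]
where $h>0$ a.e.\ and the \emph{rotation angle} $\phi$ is measurable. The \emph{monodromy matrix} $W_H(z)$ is determined by the requirement that
\[
	y(\beta)=W_H(z)^Ty(\alpha)\quad\text{for every solution $y$ of \eqref{sys}}.
\]
Its growth as a function of $z$ governs the density of the eigenvalues of the system; see the survey \cite{RW}. Since $\det H=0$, the Krein--de~Branges formula says only that $W_H$ has exponential type zero.

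Finer information was obtained by R.~Romanov \cite{Ro}, and then by R.~Pruckner and H.~Woracek \cite{PW}. The latter paper has three main theorems, and we prove each of them from scratch.

\medskip\noindent
\emph{Theorem~\ref{thm:upper}:} This is the general upper estimate \cite[Theorem~4.1]{PW}, with the coefficient of $|z|$ halved. We keep the strategy of changing the norm from one subinterval to the next. It is due to Romanov, who traces it to de~Branges. The simplification lies in the execution: a one-line inequality for a scalar energy replaces the factorisation of $W_H$ and the computation of norms of conjugated matrices.

\smallskip\noindent
\emph{Theorem~\ref{thm:cont}:} This is the bound for continuous $\phi$ from \cite[Theorem~5.2]{PW}, with constant $2$ instead of $3$ and an explicit remainder. We read it off the Picard series, without using the general estimate.

\smallskip\noindent
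\emph{Theorem~\ref{thm:sharp}:} This is the sharpness theorem \cite[Theorem~6.1]{PW}, without its logarithmic gap. Here the saving is largest. The original proof combines a lower bound for Hamburger Hamiltonians, a theorem on the operator model, a comparison of singular values, and the relation between zeros and growth of entire functions \cite[Sections~2, 3 and~6]{PW}. We differentiate two scalar functions to get a lower bound valid for every $H$ (Proposition~\ref{prop:lower}), and apply it to a lacunary cosine series.

\medskip
The closest later work is that of M.~Langer, J.~Reiffenstein and H.~Woracek \cite{LRW}. They prove a lower bound of the same kind as Proposition~\ref{prop:lower}; a convenient formulation is in \cite[\S2.1]{Re2}. They also construct Hamiltonians with prescribed regularly varying growth, and use a Weierstrass function to show sharpness in the H\"older case \cite[Sections~6 and~7]{LRW}. Thus the quantity appearing in our lower bound, the choice of a lacunary series, and the possibility of prescribing the growth without a gap are all known from their paper. Their proofs rest on the two-sided estimates for Weyl coefficients in \cite{LPW,Re1}. Our contribution is a direct argument which needs none of this. Apart from basic calculus and linear algebra, the only result we quote is the uniform convergence theorem for regularly varying functions.

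The introduction of \cite{PW} asks whether the general upper estimate can always be made to yield the true growth of $W_H$. As a by-product of our method, Theorem~\ref{thm:opt} shows that it can, up to a universal constant factor. We are not aware of an earlier proof. On the scale of exponential order, the case of diagonal $H$ is \cite[Theorem~2]{Ro}.

Section~\ref{sec:lower} contains the scalar form of \eqref{sys} and the lower bound. Sections~\ref{sec:upper}--\ref{sec:sharp} treat the three theorems in the order listed above. Section~\ref{sec:opt} contains the by-product and is not needed for the rest.

Vectors carry the Euclidean norm and matrices the spectral norm. We write $f\lesssim g$ if $f\le Cg$ for some constant $C$ and all large arguments, and $f\asymp g$ if $f\lesssim g\lesssim f$. Numbered statements of \cite{PW} refer to its arXiv version.

\section{A scalar equation and a lower bound}
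\label{sec:lower}

Given a solution $y=(y_1,y_2)^T$ of \eqref{sys}, consider its components in all directions,
\[
	u_\theta(t):=\xi_\theta^Ty(t)=y_1(t)\cos\theta+y_2(t)\sin\theta,\quad\theta\in\R.
\]
We abbreviate the function $t\mapsto u_{\phi(t)}(t)$ by $u_\phi$. Since $\xi_\theta^TJ\xi_\psi=\sin(\theta-\psi)$, the system says that for each fixed $\theta$
\begin{equation}\label{scalar}
	u_\theta'=zh\sin(\theta-\phi)\,u_\phi\quad\text{a.e.}
\end{equation}
The lower bound is expressed through the following measure of the oscillation of $\phi$:
\[
	S(a,b):=\int_a^b\!\int_a^t\sin^2\bigl(\phi(t)-\phi(s)\bigr)h(s)h(t)\dd s\dd t.
\]
It equals the quantity $\det\int_a^bH(t)\dd t$ used in \cite{LRW}, but we do not need this fact.

\begin{proposition}\label{prop:lower}
For $\alpha\le t_0<t_1<\dots<t_N\le\beta$ and $r>0$ we have
\[
	\|W_H(ir)\|^2\ge\prod_{j=1}^N\bigl(1+2r^2S(t_{j-1},t_j)\bigr).
\]
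\end{proposition}

\noindent
The proof rests on two identities. The first is the classical Lagrange identity, which is also the starting point of the lower bounds in \cite[\S2.2]{Ro} and \cite[Section~2]{PW}. The point is to pair it with the second.

\begin{lemma}\label{lem:id}
Let $r>0$, let $y$ be the solution of \eqref{sys} with $z=ir$ and $y(\alpha)=(1,i)^T$, and set $D:=\Im(\ov{y_1}y_2)$. Then, for each fixed $\theta\in\R$,
\begin{equation}\label{id}
	D'=rh\,|u_\phi|^2,\qquad\bigl(|u_\theta|^2\bigr)'=2rh\sin^2(\theta-\phi)\,D\qquad\text{a.e.}
\end{equation}
The functions $D$ and $|u_\theta|^2$ are nondecreasing and equal $1$ at $\alpha$. Moreover, $D(\beta)\le\|W_H(ir)\|^2$.
\end{lemma}

\begin{proof}
We have $y_1=u_0$, $y_2=u_{\pi/2}$ and $\Im(\ov{u_\phi}u_\theta)=D\sin(\theta-\phi)$. So \eqref{scalar} gives
\begin{align*}
	D'&=\Im\bigl(y_2'\ov{y_1}-y_1'\ov{y_2}\bigr)
	=\Im\bigl(irh\,u_\phi(\ov{y_1}\cos\phi+\ov{y_2}\sin\phi)\bigr)=rh|u_\phi|^2,\\
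	\bigl(|u_\theta|^2\bigr)'&=2\Re\bigl(irh\sin(\theta-\phi)\,u_\phi\ov{u_\theta}\bigr)
	=2rh\sin^2(\theta-\phi)\,D.
\end{align*}
The initial values are $D(\alpha)=1$ and $u_\theta(\alpha)=e^{i\theta}$. By the first identity $D$ is nondecreasing, hence positive. By the second, $|u_\theta|^2$ is then nondecreasing as well. Finally, $D(\beta)\le\frac12\|y(\beta)\|^2\le\|W_H(ir)\|^2$ because $\|y(\alpha)\|^2=2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Integrating the second identity in \eqref{id} gives, for all $\theta\in\R$ and all $t\in[t_{j-1},t_j]$,
\[
	|u_\theta(t)|^2\ge2rD(t_{j-1})\int_{t_{j-1}}^t\sin^2\bigl(\theta-\phi(s)\bigr)h(s)\dd s.
\]
Take $\theta=\phi(t)$, insert this in the first identity, and integrate over $[t_{j-1},t_j]$. The result is
\[
	D(t_j)\ge\bigl(1+2r^2S(t_{j-1},t_j)\bigr)D(t_{j-1}).
\]
Multiply these inequalities, and use $D(t_0)\ge1$ and $D(t_N)\le D(\beta)\le\|W_H(ir)\|^2$.
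\end{proof}

\section{The general upper estimate}
\label{sec:upper}

The next theorem contains \cite[Theorem~4.1]{PW}, which is the same statement without the factor $\frac12$.

\begin{theorem}\label{thm:upper}
Let $\alpha=t_0<t_1<\dots<t_N=\beta$, let $\psi_1,\dots,\psi_N\in\R$, and let $a_1,\dots,a_N\in(0,1]$. For $1\le j<N$ put $\sigma_j:=\psi_{j+1}-\psi_j$ and
\[
	k_j:=\max\Bigl\{\frac{a_j}{a_{j+1}},\frac{a_{j+1}}{a_j}\Bigr\}|\cos\sigma_j|+\frac{|\sin\sigma_j|}{a_ja_{j+1}},
\]
and define
\begin{align*}
	A_1&:=\sum_{j=1}^Na_j^2\int_{t_{j-1}}^{t_j}\cos^2(\phi-\psi_j)\,h\dd t,
	&A_3&:=\sum_{j=1}^{N-1}\log k_j,\\
	A_2&:=\sum_{j=1}^Na_j^{-2}\int_{t_{j-1}}^{t_j}\sin^2(\phi-\psi_j)\,h\dd t,
	&A_4&:=-\log a_1-\log a_N.
\end{align*}
Then, for every $z\in\C$,
\[
	\log\|W_H(z)\|\le\tfrac12|z|(A_1+A_2)+A_3+A_4.
\]
\end{theorem}

\begin{proof}
For a solution $y$ of \eqref{sys} set
\[
	p_j:=a_j^{-1}u_{\psi_j},\qquad q_j:=a_ju_{\psi_j+\pi/2},\qquad E_j:=|p_j|^2+|q_j|^2.
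\]
Expanding $y$ in the orthonormal basis $\xi_{\psi_j},\xi_{\psi_j+\pi/2}$ shows that $a_j^2\|y\|^2\le E_j\le a_j^{-2}\|y\|^2$ and
\begin{equation}\label{add}
	u_\theta=a_j\cos(\theta-\psi_j)\,p_j+a_j^{-1}\sin(\theta-\psi_j)\,q_j.
\end{equation}
Write $c:=a_j\cos(\phi-\psi_j)$ and $s:=a_j^{-1}\sin(\phi-\psi_j)$, so that $u_\phi=cp_j+sq_j$. By \eqref{scalar} we have $p_j'=-zhs\,u_\phi$ and $q_j'=zhc\,u_\phi$. The inequality $2|vw|\le|v|^2+|w|^2$ now gives
\[
	E_j'=2h\Re\bigl[z(cp_j+sq_j)\ov{(cq_j-sp_j)}\bigr]\le|z|h(c^2+s^2)E_j.
\]
Next, \eqref{add} with $\theta=\psi_{j+1}$ and $\theta=\psi_{j+1}+\frac\pi2$ reads
\[
	(p_{j+1},q_{j+1})=\cos\sigma_j\Bigl(\frac{a_j}{a_{j+1}}p_j,\frac{a_{j+1}}{a_j}q_j\Bigr)
	+\sin\sigma_j\Bigl(\frac{q_j}{a_ja_{j+1}},-a_ja_{j+1}p_j\Bigr),
\]
so $\sqrt{E_{j+1}}\le k_j\sqrt{E_j}$ by the triangle inequality. Integrate the inequality for $E_j'$ over $[t_{j-1},t_j]$, and pass from $E_j$ to $E_{j+1}$ at $t_j$. This yields
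\[
	a_N\|y(\beta)\|\le\sqrt{E_N(\beta)}\le e^{\frac12|z|(A_1+A_2)+A_3}\sqrt{E_1(\alpha)}
	\le e^{\frac12|z|(A_1+A_2)+A_3}\frac{\|y(\alpha)\|}{a_1}.\qedhere
\]
\end{proof}

\section{Continuous rotation angles}
\label{sec:cont}

We use the comparison function from \cite[Definition~5.1]{PW}.

\begin{definition}
Suppose that $\phi$ is continuous and not constant, and let
\[
	\omega_H(\delta):=\sup\bigl\{|\phi(t)-\phi(s)|:s,t\in[\alpha,\beta],\ |t-s|\le\delta\bigr\}.
\]
The map $\delta\mapsto\delta\omega_H(\delta)$ is an increasing bijection of $(0,\infty)$. For $r>0$ we set $\Gamma_H(r):=1/\delta$, where $\delta$ solves $\delta\omega_H(\delta)=1/r$.
\end{definition}

\begin{theorem}\label{thm:cont}
Suppose that $\phi$ is continuous and not constant. With $l:=\beta-\alpha$ and $L:=\int_\alpha^\beta h\dd t$ we have, for all $z\neq0$,
\[
	\log\|W_H(z)\|\le2l\cdot\Gamma_H\Bigl(\frac Ll|z|\Bigr)+\log\bigl(1+L|z|\bigr).
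\]
\end{theorem}

\begin{proof}
Picard iteration in \eqref{sys} gives
\[
	W_H(z)^T=I+\sum_{n\ge1}z^n\int_{\alpha<s_1<\dots<s_n<\beta}JH(s_n)\cdots JH(s_1)\dd s_1\cdots\dd s_n.
\]
Because $\xi_\theta^TJ\xi_\psi=\sin(\theta-\psi)$, the integrand has norm
\[
	\prod_{k=1}^nh(s_k)\cdot\prod_{k=1}^{n-1}\bigl|\sin\bigl(\phi(s_{k+1})-\phi(s_k)\bigr)\bigr|.
\]
Let $\delta>0$ and $\omega:=\omega_H(\delta)$. Going from $s$ to $t>s$ in steps of length at most $\delta$, we find
\[
	|\phi(t)-\phi(s)|\le\omega\Bigl(1+\frac{t-s}\delta\Bigr)\le\omega e^{(t-s)/\delta}.
\]
The exponents telescope, so the product of sines is at most $\omega^{n-1}e^{l/\delta}$. Hence
\[
	\|W_H(z)\|\le1+e^{l/\delta}\sum_{n\ge1}\frac{(L|z|)^n\omega^{n-1}}{n!}\le\bigl(1+L|z|\bigr)e^{l/\delta+L|z|\omega}.
\]
Choose $1/\delta=\Gamma_H(L|z|/l)$. Then $L|z|\omega=l/\delta$, and the claim follows.
\end{proof}

\section{Sharpness in Theorem~\ref{thm:cont}}
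\label{sec:sharp}

A positive measurable function $g$ on a ray is \emph{regularly varying with index $\rho$} if $g(bx)/g(x)\to b^\rho$ as $x\to\infty$, for every $b>0$. The uniform convergence theorem \cite[Theorem~1.5.2]{BGT} states that this limit is uniform for $b$ in compact subsets of $(0,\infty)$.

\begin{theorem}\label{thm:sharp}
For each regularly varying function $g$ with index $\rho\in(\frac12,1)$ there is a continuous function $\phi\colon[0,1]\to\R$ such that $H:=\xi_\phi\xi_\phi^T$ satisfies
\begin{equation}\label{exact}
	\log\max_{|z|=r}\|W_H(z)\|\asymp\Gamma_H(r)\asymp g(r).
\end{equation}
In particular, if $m$ and $m^-$ are regularly varying, $\int_1^\infty\frac{\dd t}{m(t)}<\infty$, and $m(m^-(x))/x\to1$, then
\begin{equation}\label{orig}
	m^-(g(r))\lesssim\log\max_{|z|=r}\|W_H(z)\|\lesssim g(r).
\end{equation}
\end{theorem}

\noindent
Assertion \eqref{orig} is \cite[Theorem~6.1]{PW}. In the series below, the amplitudes decrease geometrically because $\rho<1$, and the slopes increase geometrically because $\rho>\frac12$. As a result, each term dominates all others on the scale of its own period.

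\begin{proof}
\emph{Construction.} Fix $b>1$ such that $b^{\rho-1}$ and $b^{1-2\rho}$ are both less than $\frac1{12}$. For $k\ge0$ put
\[
	r_k:=r_0b^k,\qquad\lambda_k:=g(r_k),\qquad c_k:=\lambda_k/r_k.
\]
Since $g(bx)/g(x)\to b^\rho$, we can take $r_0$ so large that
\[
	c_{k+1}\le\tfrac1{12}c_k,\qquad c_k\lambda_k\le\tfrac1{12}c_{k+1}\lambda_{k+1}\qquad\text{for all }k\ge0.
\]
In particular, $\lambda_{k+1}\ge144\lambda_k$. Define the continuous function
\[
	\phi(t):=\sum_{k\ge0}c_k\cos(\pi\lambda_kt),\quad t\in[0,1].
\]
Let $n$ be so large that $\lambda_n\ge1$ and $3c_n\le\frac\pi2$. If $|t-s|\le1/\lambda_n$, the total contribution of the terms with $k\neq n$ to $\phi(t)-\phi(s)$ has modulus at most
\begin{equation}\label{rest}
	\frac\pi{\lambda_n}\sum_{k<n}c_k\lambda_k+2\sum_{k>n}c_k\le\frac{\pi+2}{11}\,c_n\le\frac{c_n}2.
\end{equation}
Consequently $\omega_H(1/\lambda_n)\le3c_n$.

\smallskip\noindent
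\emph{Lower bound.} Put $t_j:=j/\lambda_n$ for $0\le j\le\lfloor\lambda_n\rfloor$. If $s$ lies in the first third and $t$ in the last third of $[t_{j-1},t_j]$, then $|\cos(\pi\lambda_nt)-\cos(\pi\lambda_ns)|\ge1$. By \eqref{rest} we get $c_n/2\le|\phi(t)-\phi(s)|\le\pi/2$, and so $|\sin(\phi(t)-\phi(s))|\ge c_n/\pi$. Thus
\[
	S(t_{j-1},t_j)\ge\frac1{(3\lambda_n)^2}\cdot\frac{c_n^2}{\pi^2}=\frac1{9\pi^2r_n^2}.
\]
In particular, $\phi$ is not constant. Proposition~\ref{prop:lower} gives
\[
	2\log\|W_H(ir)\|\ge\lfloor\lambda_n\rfloor\log\Bigl(1+\frac2{9\pi^2}\Bigr)\quad\text{for }r\ge r_n.
\]

\smallskip\noindent
\emph{Upper bound.} For $\delta:=1/(3\lambda_n)$ we have $\delta\omega_H(\delta)\le c_n/\lambda_n=1/r_n$. Hence $\Gamma_H(r)\le3\lambda_n$ for $r\le r_n$.

\smallskip\noindent
\emph{Conclusion.} Let $r_n\le r\le r_{n+1}$. The two bounds and Theorem~\ref{thm:cont}, with $l=L=1$, give
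\[
	\lambda_n\lesssim\log\max_{|z|=r}\|W_H(z)\|\le2\Gamma_H(r)+\log(1+r)\le6\lambda_{n+1}+\log(1+r).
\]
Here $\log(1+r)=O(n)=o(\lambda_n)$, and $\lambda_n\asymp g(r)\asymp\lambda_{n+1}$ by uniform convergence. This proves \eqref{exact}.

Uniform convergence also shows that $x/m(x)\asymp\int_x^{2x}\frac{\dd t}{m(t)}\to0$. So there is $x_0$ with $x\le m(x)$ for $x\ge x_0$, and therefore $m^-(x)\le\max\{x_0,m(m^-(x))\}\lesssim x$. Since $g(r)\to\infty$, \eqref{orig} follows from \eqref{exact}.
\end{proof}

\section{Sharpness in Theorem~\ref{thm:upper}}
\label{sec:opt}

The general estimate is sharp for every Hamiltonian and at every radius. We state this for the bound as it appears in \cite{PW}, that is, without the factor $\frac12$.

\begin{theorem}\label{thm:opt}
For each $r>0$ the data $t_j,\psi_j,a_j$ in Theorem~\ref{thm:upper} can be chosen so that
\[
	\log\max_{|z|=r}\|W_H(z)\|\le r(A_1+A_2)+A_3+A_4\le8\log\|W_H(ir)\|.
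\]
\end{theorem}

\noindent
This is an existence statement: the data are taken from a solution of \eqref{sys}, and are not given explicitly in terms of $H$.

\begin{proof}
The first inequality holds for all data by Theorem~\ref{thm:upper}. For the second, let $y$ and $D$ be as in Lemma~\ref{lem:id}. The function $D$ is continuous, and it is strictly increasing since $D'\ge rh$. Choose $N\ge1$ with $2^{N-1}<D(\beta)\le2^N$. Define $t_j$ by $D(t_j)=2^j$ for $0\le j<N$, and put $t_N:=\beta$.

We have $|u_\theta|^2=\xi_\theta^TG\xi_\theta$ with $G:=\Re(yy^*)$. This real matrix is positive semidefinite, and
\[
	\det G=|y_1y_2|^2-\bigl(\Re(\ov{y_1}y_2)\bigr)^2=D^2.
\]
Diagonalising $G/D$ at the point $t_{j-1}$, we obtain $a_j\in(0,1]$ and $\psi_j\in\R$ such that
\[
	Q_j(\theta):=\frac{|u_\theta(t_{j-1})|^2}{D(t_{j-1})}
	=a_j^2\cos^2(\theta-\psi_j)+a_j^{-2}\sin^2(\theta-\psi_j),\quad\theta\in\R.
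\]
Note that $Q_1\equiv1$, so $a_1=1$. On $[t_{j-1},t_j]$ the function $|u_\theta|^2$ is nondecreasing and $D$ at most doubles. Hence
\begin{equation}\label{double}
	Q_j(\theta)\le2\,\frac{|u_\theta(t)|^2}{D(t)},\quad t\in[t_{j-1},t_j],\ \theta\in\R.
\end{equation}
Taking $\theta=\phi(t)$ and using the first identity in \eqref{id}, we get
\[
	r(A_1+A_2)=\sum_{j=1}^N\int_{t_{j-1}}^{t_j}rh\,Q_j(\phi)\dd t\le2\int_\alpha^\beta\frac{D'}D\dd t=2\log D(\beta).
\]
For $j<N$, the choice $t=t_j$ in \eqref{double} gives $Q_j\le2Q_{j+1}$. Evaluating at $\psi_{j+1}$ and $\psi_{j+1}+\frac\pi2$ yields
\[
	a_j^2\cos^2\sigma_j+a_j^{-2}\sin^2\sigma_j\le2a_{j+1}^2,\qquad a_j^{-2}\cos^2\sigma_j\le2a_{j+1}^{-2}.
\]
So each of the two summands of $k_j$ is at most $\sqrt2$, and $A_3\le\frac32(N-1)\log2$. The left side of the first inequality is at least $a_j^2$. Hence $a_j\le\sqrt2\,a_{j+1}$, and $A_4\le\frac12(N-1)\log2$. Since $2^{N-1}<D(\beta)$, we arrive at
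\[
	r(A_1+A_2)+A_3+A_4\le4\log D(\beta)\le8\log\|W_H(ir)\|.\qedhere
\]
\end{proof}

\end{document}
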